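\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hZ}{\widehat{Z}}

\begin{document}

\title{Finite extensions with exactly two Hopf-Galois structures}
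\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite Galois extension with non-abelian group $G$ has at least two Hopf-Galois structures, and it is known to have no others when $G$ is quasisimple. We study the class of all groups with this property. Each of them is the direct product of a cyclic group and a perfect group, so none is solvable. Conversely, every finite perfect group is a quotient of one of them. We also extend the quasisimple case to Frattini covers of simple groups, where the only obstruction is a cup product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every Hopf-Galois structure on a finite Galois extension with group $G$ has a \emph{type}, which is a group $N$ of order $|G|$. The number $e(G,N)$ of structures of type $N$ is given by the formula
\[e(G,N)=\frac{|\Aut(G)|}{|\Aut(N)|}\cdot\#\{\mbox{regular subgroups of $\Hol(N)$ isomorphic to $G$}\}\]
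of \cite{GP,By96}, where $\Hol(N)=N\rtimes\Aut(N)$. The left and right regular representations of $G$ always supply two structures, which coincide when $G$ is abelian. This paper is about the groups for which there is nothing else, that is,
\begin{equation}\label{extreme}
e(G,N)=\begin{cases}1&\mbox{if $N\simeq G$ and $G$ is abelian},\\ 2&\mbox{if $N\simeq G$ and $G$ is non-abelian},\\ 0&\mbox{if }N\not\simeq G.\end{cases}
\end{equation}
Equivalently (see \cite{SV}), every skew brace with multiplicative group $G$ is trivial or almost trivial. All groups below are finite, and $\phi$ is Euler's function. The abelian case was settled by Byott \cite{By96}.

\begin{thm}\label{Byott}
An abelian group $G$ satisfies \eqref{extreme} if and only if $|G|$ is coprime to $\phi(|G|)$.
\end{thm}

The next result is due to Carnahan and Childs \cite{CC} and Byott \cite{By04} for simple groups, and to Tsang \cite{Ts19,Ts21} in general.

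\begin{thm}\label{Tsang}
Every quasisimple group satisfies \eqref{extreme}.
\end{thm}

As far as we know, no other non-abelian examples have appeared. Tsang \cite{Ts21} raised the question of how far the simple case extends, and observed that \eqref{extreme} already fails for $S_n$ with $n\geq5$ and for proper powers of non-abelian simple groups. We shall consider this question for arbitrary $G$. There is an elementary necessary condition.

\begin{thm}\label{thmA}
If $G$ satisfies \eqref{extreme}, then $G=C\times P$, where $P$ is perfect and satisfies \eqref{extreme}, and $C$ is cyclic of order coprime to $\phi(|C|)\,|P|\,|\Aut(P)|$. In particular, no non-abelian solvable group satisfies \eqref{extreme}.
\end{thm}

The known examples suggest that $P$ should be close to simple. Our main theorem shows that this is false, and that the quotients of $P$ are subject to no restriction beyond being perfect.

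\begin{thm}\label{thmB}
Every perfect group is a quotient of a perfect group satisfying \eqref{extreme}. More generally, let $P\neq1$ be perfect, and let $C$ be cyclic of order coprime to $6\,\phi(|C|)\,|P|$. Then there is a perfect group $G_0$, having $P$ as a quotient, such that $C\times G_0$ satisfies \eqref{extreme}.
\end{thm}

For example, all finite embedding problems over $\mathbb{C}(t)$ are properly solvable. Hence every finite Galois extension of $\mathbb{C}(t)$ with perfect group lies inside one with exactly two Hopf-Galois structures. The Suzuki groups are the only non-abelian simple groups of order not divisible by $6$, so Theorems~\ref{Byott}, \ref{thmA} and~\ref{thmB} combine to give the following non-abelian form of Byott's theorem.

\begin{cor}\label{corB}
Let $\Gamma$ be a group with no Suzuki group as a composition factor. Then $\Gamma$ is a quotient of a group satisfying \eqref{extreme} if and only if $\Gamma=C\times P$ with $P$ perfect and $C$ cyclic of order coprime to $\phi(|C|)\,|P|$.
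\end{cor}

When Suzuki factors are allowed, the only case left undecided is that in which $P\neq1$ and $3$ divides $|C|$.

We do not obtain a test for \eqref{extreme} that applies to every perfect group. We can, however, explain how far Theorem~\ref{Tsang} itself extends. The center of a quasisimple group is its Frattini subgroup $\Phi(G)$, so consider all groups for which $S=G/\Phi(G)$ is non-abelian simple. Let $V_1,V_2$ be non-trivial absolutely irreducible $S$-modules over a finite field $k$. An extension of $S$ by $V_1\otimes_kV_2$ will be called a \emph{cup-product extension} if its class lies in the image of
\[\cup:H^1(S,V_1)\otimes_kH^1(S,V_2)\longrightarrow H^2(S,V_1\otimes_kV_2).\]

\begin{thm}\label{thmC}
Suppose that $S=G/\Phi(G)$ is non-abelian simple.
\begin{enumerate}[(a)]
\item In every skew brace with multiplicative group $G$, the subset $\Phi(G)$ is an ideal, and the quotient is trivial or almost trivial.
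\item If no quotient of $G$ is a cup-product extension of $S$, then $G$ satisfies \eqref{extreme}.
\item No cup-product extension of $S$ satisfies \eqref{extreme}.
\end{enumerate}
\end{thm}

The kernel of a cup-product extension is not central. Thus (b) contains Theorem~\ref{Tsang}, and our proof needs neither Schur multipliers of simple groups nor machine computation.

\begin{cor}\label{corC}
Let $G$ be a perfect group with exactly one non-abelian composition factor $S$.
\begin{enumerate}[(a)]
\item All quotients of $G$ satisfy \eqref{extreme} if and only if $G/\Phi(G)\simeq S$ and no quotient of $G$ is a cup-product extension of $S$.
\item These conditions hold if $G/\Phi(G)\simeq S$ and $S$ has cyclic Sylow $p$-subgroups for all primes $p$ dividing $|\Phi(G)|$.
\item For $S=\SL_2(2^n)$ with $n\geq5$, there is a group $G$ with $G/\Phi(G)\simeq S$ which admits a Hopf-Galois structure of a type $N\not\simeq G$.
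\end{enumerate}
\end{cor}

\section{Crossed homomorphisms}

By a \emph{structure} on $G$ we mean a triple $(N,\ff,\fg)$, where $N$ is a group, $\ff\in\Hom(G,\Aut(N))$, and $\fg:G\to N$ is a bijection with
\[\fg(\sigma\tau)=\fg(\sigma)\cdot\ff(\sigma)(\fg(\tau)).\]
Following \cite{CC,Ts21}, we also use the homomorphism $\fh(\sigma)=\conj(\fg(\sigma))\ff(\sigma)$. By \cite[Proposition 2.1]{Ts19}, the structures parametrize the regular subgroups of $\Hol(N)$ isomorphic to $G$. The right and left regular representations of $N$ arise when $\ff$ and $\fh$, respectively, are trivial. This gives:

\begin{prop}\label{criterion}
A group $G$ satisfies \eqref{extreme} if and only if $\ff$ or $\fh$ is trivial for every structure on $G$.
\end{prop}

We shall work in the triply factorized group $W=N\rtimes_\ff G$; compare \cite{BE}. For $\sigma\in G$, put $\sigma_\ff=(1,\sigma)$ and $\sigma_\fh=\fg(\sigma)\sigma_\ff$. These define two embeddings of $G$ in $W$, and we write $H_\ff,H_\fh$ for the images of a subgroup $H$. Then $G_\ff$ and $G_\fh$ are complements to $N$, acting on it via $\ff$ and $\fh$, and $W=G_\fh G_\ff$. Replacing $\fg(\sigma)$ by $\fg(\sigma)^{-1}$ interchanges $\ff$ and $\fh$. We refer to this as \emph{symmetry}.

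The \emph{affine action} $\sigma*\eta=\fg(\sigma)\ff(\sigma)(\eta)$ of $G$ on $N$ is regular. Call $M\leq N$ \emph{invariant} if it is normal in $W$. In that case $G$ acts affinely on $N/M$, and the stabilizer of the identity is the subgroup
\[M^*=\fg^{-1}(M).\]
If $M'\leq M$ is also invariant, then $M^*$ is transitive on $M/M'$ with stabilizer $M'^*$. A normal subgroup of $G$ contained in $M^*$ acts trivially on $N/M$, affinely and hence also via $\ff$ and $\fh$. In particular, if $M^*$ is normal in $G$, then we obtain a structure on $G/M^*$ with group $N/M$. Such $M$ are the ideals of the associated skew brace.

If $E$ is normal in $G$ and $\ff(E)=1$, then $\fg|_E$ is a homomorphism. Also $E_\ff$ centralizes $N$, so conjugating $\fg(x)=x_\fh x_\ff^{-1}$ gives
\begin{equation}\label{equivariant}
\sigma_\fh\,\fg(x)\,\sigma_\fh^{-1}=\fg(\sigma x\sigma^{-1})\qquad(\sigma\in G,\ x\in E).
\end{equation}

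Two standard facts will be used without comment. The orbits of a normal subgroup of a transitive group have equal size. A perfect group of automorphisms which acts trivially on the factors of a normal series is trivial. In the next lemma, part (a) is the argument of \cite{TQ}, and $n_r$ denotes the $r$-part of an integer $n$.

\begin{lem}\label{nilpotent}
Let $H$ act transitively on a group $X$ via a homomorphism $H\to\Hol(X)$.
\begin{enumerate}[(a)]
\item If $H$ is nilpotent, then $X$ is solvable.
\item Let $X=T_1\times\cdots\times T_m$, with $T_i\simeq T$ non-abelian simple. Let $H_0$ be a nilpotent normal subgroup of $H$ whose image in $\Aut(X)$ normalizes each $T_i$. Then there are primes $r_1,\dots,r_m$, constant along the orbits of $H$ on the factors, whose product divides $[H:H_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Define $\ff,\fh:H\to\Aut(X)$ as above. By transitivity, $\fh(H)\ff(H)$ equals the group $\Inn(X)\ff(H)$. It is solvable by the Kegel--Wielandt theorem on products of two nilpotent groups \cite[VI.4.3]{Hu}.

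(b) The group $H_0$ acts on each $T_i$, intransitively by (a). So there is a prime $r_i$ such that the Sylow $r_i$-subgroup of $H_0$ has an orbit on $T_i$ of size less than $|T|_{r_i}$. We may take the same prime for factors in one $H$-orbit. Suppose that $r$ occurs $a$ times among the $r_i$. The Sylow $r$-subgroup of $H_0$ has an orbit of size at most $|T|_r$ on every $T_j$, and hence one of size at most $|X|_r/r^a$ on $X$. All $H_0$-orbits on $X$ have equal size, so their number is divisible by $r^a$. This number divides $[H:H_0]$.
\end{proof}

\begin{lem}\label{Frattini}
Let $c:G\to A$ be a crossed homomorphism into a $G$-module, and let $I\leq\Phi(G)$ be normal in $G$.
\begin{enumerate}[(a)]
\item If $c(G)=c(I)$, then $c=0$.
\item If $A$ is semisimple and $I$ acts trivially on it, then $c(I)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the subgroup $c^{-1}(0)$ supplements $I$, so it equals $G$. In (b), the image $c(I)$ is a submodule. Compose $c$ with a projection onto it and apply (a).
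\end{proof}

\section{Consequences of CFSG}

We collect here what is needed about simple groups. Most of it rests on the classification (CFSG).

\begin{lem}\label{CFSG}
Let $T$ be a non-abelian simple group.
\begin{enumerate}[(a)]
\item The group $\Out(T)$ is solvable, and no automorphism of $T$ is fixed-point-free.
\item If $T$ has a subgroup of prime power index $p^a>1$, then either $a=1$, or $T\simeq A_{p^a}$, or $T\simeq\PSU_4(2)$ with $p^a=27$, or $T\simeq\PSL_n(q)$ with $p^a=(q^n-1)/(q-1)$.
\item Let $T=\PSL_n(q)$ with $(n,q)\neq(2,4),(2,9),(3,2),(3,4)$. A non-trivial projective representation of $T$ in characteristic prime to $q$ has degree at least $(q-1)/\gcd(2,q-1)$ if $n=2$, and at least $q^{n-1}-1$ if $n\geq3$.
\item Let $T=AB$ with proper subgroups $A,B$, both of order divisible by every prime dividing $|T|$. Then each of $A,B$ is almost simple, or is a split extension $2^6{:}A_7$ or $2^6{:}A_8$.
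\end{enumerate}
\end{lem}

\begin{proof}
See \cite[Theorems 1.46 and 1.48]{Go}, \cite[Theorem 1]{Gu}, \cite{LS}, and the list of full factorizations of simple groups in \cite{BP}, respectively.
\end{proof}

The following deduction goes back to \cite{By04}.

\begin{lem}\label{168}
If a non-abelian simple subgroup $T$ of $\GL_a(p)$ has a subgroup of index $p^a$, then $T\simeq\PSL_2(7)$ and $p^a=8$.
\end{lem}

\begin{proof}
Clearly $a\geq2$. In Lemma~\ref{CFSG}(b), the groups $A_{p^a}$ and $\PSU_4(2)$ are larger than $\GL_a(p)$. So $T\simeq\PSL_n(q)$ with $p^a=(q^n-1)/(q-1)$. The exceptions in Lemma~\ref{CFSG}(c) do not give proper prime powers. If $n\geq3$, then $a\geq3$ and $2^a<2q^{n-1}\leq2(a+1)$, which is absurd. If $n=2$, then $p^a=q+1\leq2a+2$, which forces $q=7$.
\end{proof}

\begin{lem}\label{Dickson}
Let $p>11$ be a prime with $p\equiv3\pmod8$, and let $T=\PSL_2(p)$.
\begin{enumerate}[(a)]
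\item We have $|T|_2=4$ and $A_4\leq T$. Also $\Aut(T)=\Aut(\SL_2(p))=\PGL_2(p)$, and this group splits over $T$.
\item The index of a proper subgroup of $T$ exceeds $p$ and is not a prime power.
\item Every automorphism of $T$ fixes at least $(p-1)/2$ elements.
\item If $p\equiv3\pmod5$, then $T$ is the only non-trivial perfect subgroup of $\PGL_2(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are classical; see \cite[II.8]{Hu}. A complement in (a) is generated by $\mathrm{diag}(-1,1)$. For (c), each element of $\PGL_2(p)$ lies in a cyclic subgroup of order $p$ or $p\pm1$.
\end{proof}

\begin{lem}\label{recognition}
Fix $c$, let $p\equiv3\pmod8$ be a prime which is large in terms of $c$, and let $T=\PSL_2(p)$. Suppose that a simple group $U$ contains $T$ or $\SL_2(p)$, and that $|U|$ divides $c'|T|^k$ with $c',k\leq c$. Then $U\simeq T$.
\end{lem}

\begin{proof}
Here ``bounded'' means bounded in terms of $c$. Since $|U|_2$ is bounded and $p$ divides $|U|$, CFSG shows that $U$ is of Lie type and of bounded rank. So $U$ has a faithful representation of bounded degree in its own characteristic, which must be $p$ by Lemma~\ref{CFSG}(c). As $|U|_p\leq p^k$, the field of definition has bounded degree over $\bF_p$.

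Suppose that $U\not\simeq T$. By the order formulae, a bounded multiple of $|U|$ is divisible by $\Psi_i(p)$ for some bounded $i\geq3$, where $\Psi_i$ is the $i$th cyclotomic polynomial. But $\Psi_i$ is coprime to $x^3-x$, so $\gcd(\Psi_i(p),|T|)$ is bounded. It follows that $\Psi_i(p)$ is bounded, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Suppose that $G$ satisfies \eqref{extreme}. We use a simple case of the twisting constructions in \cite{BNY,Ko}.

\begin{lem}\label{twist}
Let $\chi:G\to\bZ/p\bZ$ be a surjective homomorphism, with $p$ prime. If $\alpha\in\Aut(G)$ satisfies $\alpha^p=1$ and $\chi\circ\alpha=\chi$, then $\alpha=1$.
\end{lem}

\begin{proof}
Let $N$ be the set $G$ with the group law $a\bullet b=a\,\alpha^{-\chi(a)}(b)$. Then $\ff(\sigma)=\alpha^{\chi(\sigma)}$ and $\fg=\mathrm{id}$ define a structure. If $\ff$ is trivial, then we are done. Otherwise $\fh$ is trivial, which means that $\sigma b=b\,\alpha^{-\chi(b)}(\sigma)$ for all $\sigma,b\in G$. Thus $\ker(\chi)$ is central, so $G$ is abelian, and the same identity gives $\alpha=1$.
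\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $p$ divide $|G/[G,G]|$, choose $\chi$ as above, and let $x\in G$ have order $p$. Taking $\alpha=\conj(x)$ shows that $x$ is central. If $\chi(x)=0$, then $\sigma\mapsto\sigma x^{\chi(\sigma)}$ contradicts Lemma~\ref{twist}. Hence $\ker(\chi)$ has order prime to $p$, and $G=\langle x\rangle\times\ker(\chi)$. By the lemma again, $p$ does not divide $|\Aut(\ker(\chi))|$.

Applying this to every such $p$ gives $G=C\times P$ with the stated coprimality. A structure on $P$ extends to $G$ by taking its product with the trivial structure on $C$, so $P$ satisfies \eqref{extreme}.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

We first replace $P$ by a cover $Q$ whose endomorphisms are all trivial or bijective. We then extend $Q$ by a central product of many large groups $\SL_2(p)$. Their size forces this product to be an ideal for every structure. The way in which their centers are amalgamated then makes every structure yield an endomorphism of $Q$. Finally, the extension class is chosen so that this endomorphism cannot be bijective.

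\subsection{Large normal subgroups}

\begin{prop}\label{large}
For each $c$ there is a number $p_0(c)$ with the following property. Let $p\geq p_0(c)$ be a prime with $p\equiv3\pmod8$, and let $T=\PSL_2(p)$. Let $E$ be a perfect normal subgroup of a group $G$ with $E/Z(E)\simeq T^k$. Suppose that $G$ permutes the $k$ factors transitively, that $k\leq c$, and that $|G|\leq c|T|^k$. Then, for every structure on $G$, one of $\ff(E),\fh(E)$ is trivial, and $\fg(E)$ is a characteristic subgroup of $N$.
\end{prop}

\begin{proof}
The group $E$ is a central product of $k$ quasisimple groups. A proper subgroup of $E$ fails to contain one of them, so its index is a multiple of the index of a proper subgroup of $T$. By Lemma~\ref{Dickson}(b), this index exceeds $p$ and is not a prime power.

Choose a chief factor $X=M/M'$ of $W$ inside $N$ with $E\leq M^*$ and $E\not\leq M'^*$. The affine orbits of $E$ on $X$ have a common size greater than $1$, so $X$ is non-abelian. Write $X=U^a$ with $U$ simple. Since $|G|_2\leq4^kc$, the number $a$ is bounded in terms of $c$. Hence $\ff(E)$ and $\fh(E)$ normalize every factor of $X$, and they induce inner automorphisms by Lemma~\ref{CFSG}(a). They do not both act trivially on $X$, because $\fg(E)\not\subseteq M'$. Lemma~\ref{recognition} now gives $U\simeq T$, and then $a\leq k$.

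If $\ff(E)$ acts non-trivially on a factor of $X$, then it does so through exactly one of the $k$ simple quotients of $E$. This defines a $G$-equivariant map from a set of factors of $X$ to a transitive $G$-set of size $k$. So either $\ff(E)$ acts trivially on $X$, or $a=k$ and $\ff$ induces an isomorphism $E/Z(E)\to\Inn(X)$. The same applies to $\fh$. In particular $a=k$, and so $M'$ and $N/M$ have order at most $c$.

An element $\sigma\in E$ lies in $M'^*$ exactly when $\ff(\sigma)$ and $\fh(\sigma)$ agree on $X$. If both $\ff$ and $\fh$ induced isomorphisms, then $E\cap M'^*$ would map onto the fixed subgroup of an automorphism of $T^k$. Considering one cycle of factors, Lemma~\ref{Dickson}(c) shows that this subgroup has order at least $(p-1)/2>c$, a contradiction.

By symmetry, we may therefore assume that $\ff(E)$ acts trivially on $X$. It also acts trivially on the small groups $M'$ and $N/M$, whence $\ff(E)=1$. Now $\fg(E)\simeq E$ has index at most $c$ in $N$, and has no proper subgroup of index at most $c$. Thus it is characteristic.
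\end{proof}

\subsection{An auxiliary cover}

From now on, $P$ and $C$ are as in Theorem~\ref{thmB}.

Let $D\leq H$, and let $\widetilde D$ be an extension of $D$ by a module $A_0$. Shapiro's lemma provides an \emph{induced extension} of $H$ by $\mathrm{Ind}_D^HA_0=\bigoplus_{yD}yA_0$. For each $y\in H$, the preimage of $yDy^{-1}$ maps onto $\widetilde D$. This map lifts $x\mapsto y^{-1}xy$, and on the kernel it is the projection to the summand at $yD$. The next proof is modeled on the usual construction of Bieberbach groups with prescribed holonomy.

\begin{lem}\label{cover}
There exist an odd prime $\ell$ and a perfect group $Q$, of order coprime to $|C|$ and having $P$ as a quotient, such that:
\begin{enumerate}[(a)]
\item Every endomorphism of $Q$ is trivial or bijective.
\item We have $\ell>2^{n(n+1)/2}$, where $|Q|_2=2^n$.
\item The subgroup $Q_\ell$ generated by the $\ell$-elements of $Q$ contains a Klein four-group $D=\langle t,u\rangle$, with $t$ and $u$ conjugate in $Q_\ell$. Moreover, $Q$ acts faithfully on $Q/D$.
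\end{enumerate}
\end{lem}

\begin{proof}
Define $n$ by $2^n=4^{|P|}|P|_2$. By Dirichlet's theorem, there is a prime $\ell>2^{n(n+1)/2}$ with $\ell\equiv3\pmod{8|C|}$ and $\ell\equiv1$ modulo each odd prime dividing $|P|$. Let $H=\PSL_2(\ell)\wr P$ be the regular wreath product. It is perfect, its order is coprime to $|C|$, and $|H|_2=2^n$. Its base group $B$ is its only minimal normal subgroup. Every prime dividing $|H|$ divides $|B|$. Fix $e$ with $3^e>|H|$.

Let $x\in H$ have odd prime order $r$. There is an element $y\in B\setminus\langle x\rangle$ of order $r$ commuting with $x$. Indeed, if $x\notin B$, then $|C_B(x)|\equiv|B|\equiv0\pmod r$. If $x\in B$, then $C_B(x)$ contains $(\bZ/r\bZ)^{|P|}$. Let $\mathcal O=\bZ[\zeta]$, with $\zeta$ a primitive $r$th root of unity, and put $\pi=1-\zeta$. The group
\[(\mathcal O/\pi r^e\mathcal O)\rtimes\langle y\rangle,\qquad\mbox{where $y$ acts as $\zeta$},\]
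is an extension of $\langle x\rangle\times\langle y\rangle$ by $\pi\mathcal O/\pi r^e\mathcal O$, with $x$ corresponding to $1\bmod\pi$. All preimages of $x$ have order greater than $r^e$, and $1+y+\cdots+y^{r-1}$ annihilates the kernel. In the induced extension of $H$, the preimages of $x$ still have order greater than $r^e$. Its kernel is annihilated by $\nu=\sum_{b\in B}b$, because $B$ contains every conjugate of $y$.

Form the fibre product over $H$ of these induced extensions, as $x$ varies. Let $Q$ be a minimal subgroup of it mapping onto $H$. Then $Q$ is perfect of order coprime to $|C|$. The kernel $A$ of $Q\to H$ is abelian of odd order and is annihilated by $\nu$. This gives (b).

Let $\varepsilon$ be an endomorphism of $Q$ with kernel $K$. Suppose first that $K\leq A$. Then $\varepsilon(Q)/\varepsilon(A)\simeq H$ has no non-trivial abelian normal subgroup, so $\varepsilon(Q)\cap A\leq\varepsilon(A)$. Comparing orders, we see that $\varepsilon(Q)$ maps onto $H$. Hence $\varepsilon(Q)=Q$ by minimality.

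Suppose next that $K\not\leq A$. Then the image of $K$ in $H$ contains $B$. So $B$ acts trivially on $AK/K$, and $\nu$ acts on it as multiplication by $|B|$. Since $Q/AK$ is a quotient of $P$, the exponent of $\varepsilon(Q)$ divides $|B||P|=|H|$. Therefore the image of $\varepsilon(Q)$ in $H$ has no element of odd prime order. As $\varepsilon(Q)$ is perfect, it is trivial. This proves (a).

Finally, $Q_\ell$ maps onto $B$, which contains a copy of $A_4$. Let $D$ be a Sylow $2$-subgroup of the preimage of this $A_4$ in $Q_\ell$. It is a Klein four-group, whose involutions are conjugate in $Q_\ell$ by the Frattini argument. Since $Q$ has no non-trivial normal $2$-subgroup, (c) follows.
\end{proof}

Fix such $Q,\ell,n,D,t,u$. Take the extension $\bZ/4\bZ\times\bZ/2\bZ$ of $D$ by $\bF_2$ in which the preimages of $t$ have order $4$ and those of $u$ have order $2$. Let $\tQ_1$ be the induced extension of $Q$ by $Z_1=\bF_2[Q/D]$. Put
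\[Z=Z_1\oplus\bF_2[Q]\qquad\mbox{and}\qquad\tQ=\bF_2[Q]\rtimes\tQ_1,\]
so that $\tQ$ is an extension of $Q$ by $Z$.

\begin{lem}\label{nocomplement}
Let $X$ be a group containing $\tQ$, and let $K$ be a normal subgroup with $X=K\tQ$ and $K\cap\tQ=Z$. Suppose that $Z$ is central in $K$ and that $[K:Z]_2\leq2^n$. Then $K$ has no complement in $X$.
\end{lem}

\begin{proof}
Put $K_0=[K,K]K^2$ and $Z_0=Z\cap K_0$. By the five-term exact sequence, $Z_0$ is a quotient of $H_2(K/Z,\bF_2)$. This homology group is a quotient of that of a Sylow $2$-subgroup of $K/Z$, which has a power-commutator presentation with at most $n(n+1)/2$ relations. So $|Z_0|<\ell$. Also $|K/ZK_0|\leq2^n<\ell$. Hence $Q_\ell$ acts trivially on the $Q$-modules $Z_0$ and $K/ZK_0$.

Suppose that $K$ has a complement $Y$. Then $c(\kappa y)=\kappa K_0$, for $\kappa\in K$ and $y\in Y$, is a crossed homomorphism $X\to K/K_0$. It induces a crossed homomorphism $Q\to K/ZK_0$. On $Q_\ell$ the latter is a homomorphism to a $2$-group, so it vanishes there. Therefore $t$ has a preimage $x\in\tQ$ with $c(x)=0$. Then $c(x^2)=0$, so $x^2$ lies in $Z_0$ and is fixed by $Q_\ell$.

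Now choose $y\in Q_\ell$ with $y^{-1}ty=u$. By construction, the $Z_1$-component of $x^2$ has coordinate $1$ at $D$ and coordinate $0$ at $yD$. So it is not fixed by $y$, a contradiction.
\end{proof}

Regard the elements of $Q$ as the basis of $\bF_2[Q]$, and let
\[V=\{(z,y):z\in Z_1,\ y\in Q\}\subseteq Z.\]
This set spans $Z$, and $Q$ acts freely on it. Let $V_1,\dots,V_s$ be the orbits. Much as in Frucht's theorem, they determine the group.

\begin{lem}\label{marking}
Any $\alpha\in\GL(Z)$ which preserves each $V_j$ is induced by a unique element of $Q$.
\end{lem}

\begin{proof}
We have $\alpha(0,y)=(0,\pi(y))$ for a permutation $\pi$ of $Q$. Given $z$ and $y$, there is $x\in Q$ with $\alpha(z,y)=(xz,xy)$, and then
\[\alpha(z,0)=(xz,\,xy+\pi(y)).\]
The second coordinate does not depend on $y$. If it were non-zero, then its support would have size $2$ and contain $\pi(y)$ for all $y$, which is impossible. Hence $\alpha(z,0)=(\pi(y)y^{-1}z,0)$ for all $z$ and $y$. Since $Z_1$ is faithful, the element $\pi(y)y^{-1}$ is independent of $y$, and it induces $\alpha$.
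\end{proof}

\subsection{The group and its structures}

Choose primes $p_1<\cdots<p_s$ in turn, with $p_j\equiv3\pmod{40|C|}$ and
\[p_j>\max\{c_j,p_0(c_j)\},\qquad\mbox{where }c_j=|C||Q||Z|\prod_{i<j}|\PSL_2(p_i)|^{|Q|}.\]
Write $p_v=p_j$ for $v\in V_j$. The center of $\prod_{v\in V}\SL_2(p_v)$ is $\bF_2^V$. Let $E$ be the quotient of this product by the kernel of the natural map $\bF_2^V\to Z$. Thus $Z(E)=Z$, and $E$ is a central product of components $E_v\simeq\SL_2(p_v)$ with $Z(E_v)=\langle v\rangle$. Let $E_j$ be the product of the $E_v$ with $v\in V_j$. The group $\tQ$ acts on $E$ through $Q$, by permuting coordinates. Define
\[G_0=(E\rtimes\tQ)/\{(z,z^{-1}):z\in Z\}\qquad\mbox{and}\qquad G=C\times G_0.\]
Then $G_0=E\tQ$ with $E\cap\tQ=Z$. So $G_0$ is perfect, with quotient $G_0/E\simeq Q$. Write $\overline\sigma\in Q$ for the image of $\sigma\in G$. By Lemma~\ref{Dickson}(d) and the choice of the primes,
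\begin{equation}\label{nohom}
\Hom(C\times Q,\PGL_2(p_i))=1\quad\mbox{and}\quad\Hom(E_j,\PGL_2(p_i))=1\mbox{ for }j\neq i.
\end{equation}
Also, $E_j$ has no proper subgroup of index at most $|Q|$.

Fix a structure on $G$. We must show that $\ff$ or $\fh$ is trivial.

\begin{lem}\label{layers}
For each $j$, one of $\ff(E_j),\fh(E_j)$ is trivial, and $\hE_j=\fg(E_j)$ is an invariant subgroup isomorphic to $E_j$.
\end{lem}

\begin{proof}
We use downward induction on $j$. Put $F=E_{j+1}\cdots E_s$. Then $\fg(F)=\hE_{j+1}\cdots\hE_s$ is invariant, so we have a structure on $G/F$. Apply Proposition~\ref{large} to $E_jF/F$, with $c=c_j$. It shows that $\fg(E_jF)$ is invariant and, up to symmetry, that $\ff(E_j)$ acts trivially on $N/\fg(F)$.

For $i>j$, any action of $E_j$ on $\hE_i$ normalizes each of the $|Q|$ components, and so is trivial by \eqref{nohom}. Hence $\ff(E_j)$ also acts trivially on $\fg(F)$, and $\ff(E_j)=1$. Thus $\hE_j$ is a subgroup isomorphic to $E_j$, and for the same reason it centralizes $\fg(F)$. It is therefore the product of those components of $\fg(E_jF)$ that are isomorphic to $\SL_2(p_j)$. So it is invariant.
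\end{proof}

The invariant subgroup $\hE=\fg(E)$ is thus a central product of the groups $\hE_v=\fg(E_v)\simeq\SL_2(p_v)$, and $\fg(v)$ generates the center of $\hE_v$. For $v\in V$, the automorphisms $\ff(v)$ and $\fh(v)$ agree on $\hE$, and one of them is trivial. Hence $\ff(Z)$ and $\fh(Z)$ act trivially on $\hE$, and $\fg$ restricts to an isomorphism from $Z$ to $\hZ=Z(\hE)$.

The group $W$ permutes the components of each $\hE_j$. By Lemma~\ref{marking}, its action on $\hZ\simeq Z$ is given by a homomorphism
\[\theta:W\longrightarrow Q,\qquad\mbox{and}\qquad w\hE_vw^{-1}=\hE_{\theta(w)v}.\]
Since $Q$ acts freely on $V_j$, equation \eqref{equivariant} and its symmetric form show that
\begin{equation}\label{orientation}
\theta(\sigma_\fh)=\overline\sigma\ \mbox{ if some }\ff(E_j)=1,\qquad\theta(\sigma_\ff)=\overline\sigma\ \mbox{ if some }\fh(E_j)=1.
\end{equation}
By symmetry, we may assume that $\ff(E_1)=1$. Every homomorphism $G\to Q$ kills $C\times E$. So there is an endomorphism $\psi$ of $Q$ such that
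\[\theta(\sigma_\fh)=\overline\sigma\qquad\mbox{and}\qquad\theta(\sigma_\ff)=\psi(\overline\sigma)\qquad\mbox{for all }\sigma\in G.\]

\begin{lem}\label{notbijective}
The endomorphism $\psi$ is trivial.
\end{lem}

\begin{proof}
Otherwise $\psi$ is bijective, by Lemma~\ref{cover}(a). We claim that $\ff(Z)=1$. This is clear if $\ff(E)=1$. If $\ff(E)\neq1$, then $\psi$ is the identity by \eqref{orientation}, so $\theta(\fg(\sigma))=1$ for all $\sigma$. Then $\hZ$ is central in $N$, and $\ff(v)=\fh(v)$ for all $v\in V$. One of these is trivial, so the claim follows. Consequently $Z_\ff$ is normal in $W$.

The action of $W$ on $\hE/\hZ\simeq\prod_v\PSL_2(p_v)$ is a homomorphism
\[\omega:W\longrightarrow\Pi\rtimes Q,\qquad\mbox{where }\Pi=\prod_{v\in V}\PGL_2(p_v),\]
which lifts $\theta$. Let $\Delta\leq\Pi$ be generated by the elements $\mathrm{diag}(-1,1)$ of the various factors. Then $\Lambda=\Delta\rtimes Q$ is a complement to $\omega(\hE)=\prod_v\PSL_2(p_v)$ in $\Pi\rtimes Q$.

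Since $Z_\fh$ and $Z_\ff$ centralize $\hE$, and $\psi$ is bijective, both $\omega(\tQ_\fh)$ and $\omega(\tQ_\ff)$ are complements to $\Pi$. As $Q$ acts freely on $V$, all complements to $\Pi$ are conjugate to $Q$ under $\Pi$, by Shapiro's lemma for non-abelian $H^1$. Since $\Pi=\Delta\,\omega(\hE)$, there are $a,b\in\hE$ such that
\[R_1=a\tQ_\fh a^{-1}\qquad\mbox{and}\qquad R_2=b\tQ_\ff b^{-1}\]
lie in $\omega^{-1}(\Lambda)$. Note that $Z_\fh\leq R_1$ and $Z_\ff\leq R_2$.

Put $N_0=N\cap\omega^{-1}(\Lambda)$. Then $N=\hE N_0$ and $\hE\cap N_0=\hZ$, so $[N_0:\hZ]=|C||Q|$. The group $N_0\rtimes R_2$ consists of all elements of $\omega^{-1}(\Lambda)$ whose image in $W/N=G$ lies in $\tQ$. In particular, it contains $R_1$. Set
\[X=(N_0\rtimes R_2)/Z_\ff.\]
The map $\sigma\mapsto a\sigma_\fh a^{-1}$ embeds $\tQ$ in $X$, and it sends $z\in Z$ to the class of $\fg(z)$. Now $\theta$ induces a homomorphism $X\to Q$, whose restriction to $\tQ$ is the natural map. Let $K$ be its kernel. Then $X=K\tQ$ and $K\cap\tQ=Z$. Also $K$ centralizes $Z$, by the definition of $\theta$, and $[K:Z]=|C||Q|$. But $R_2/Z_\ff$ is a complement to $K$, because $\psi$ is bijective. This contradicts Lemma~\ref{nocomplement}.
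\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{notbijective} and \eqref{orientation}, we have $\ff(E)=1$, and $G_\ff$ normalizes every $\hE_v$. So $G_\ff$ centralizes $\hE$, by \eqref{nohom}. Since $C_W(\hE)$ is normal in $W$, it follows that $\ff(G)$ acts trivially on $N/R$, where $R=C_N(\hE)$.

By \eqref{equivariant}, the element $\fg(\sigma)=\sigma_\fh\sigma_\ff^{-1}$ acts on $\hE$ as $\sigma$ acts on $E$. Hence $R=\fg(C\times Z)$, and $N/R\simeq G_0/Z$ is perfect. As $\hZ$ is a central Sylow $2$-subgroup of $R$, we have $R=\hZ\times C_1$ with $|C_1|=|C|$. Because $|C|$ is coprime to $\phi(|C|)$, the group $C_1$ is cyclic, and $G$ has no non-trivial action on it. So $W=G_\fh G_\ff$ centralizes $C_1$.

Thus $\ff(G)$ acts trivially on both $R$ and $N/R$. It therefore embeds in the group of $1$-cocycles
\[Z^1(N/R,\hZ)\times\Hom(N/R,C_1)=Z^1(N/R,\hZ),\]
which is an abelian $2$-group. Since $G/[G,G]\simeq C$ has odd order, $\ff$ is trivial. Proposition~\ref{criterion} completes the proof.
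\end{proof}

\section{Proof of Theorem \ref{thmC}}

Until the last subsection, we assume that $S=G/\Phi$ is non-abelian simple, where $\Phi=\Phi(G)$. Then $G$ is perfect, its proper normal subgroups lie in the nilpotent group $\Phi$, and $|G|$ has the same prime divisors as $|S|$. Every non-trivial quotient of $G$ is again a group of this kind. We shall need one fact from representation theory.

\begin{lem}\label{uniserial}
Suppose that $S$ has a cyclic Sylow $r$-subgroup. Then the Heller translates $\Omega^1$ and $\Omega^2$ of the trivial module in characteristic $r$ are uniserial. If $\Phi$ is an elementary abelian $r$-group, then it is a uniserial $\bF_rS$-module.
\end{lem}

\begin{proof}
The first statement is in \cite{Gr}. The second follows because $\Phi$ is a quotient of the Frattini module $\Omega^2(\bF_r)$; see \cite{Ga,GS}.
\end{proof}

Fix a structure on $G$. The group $W=G_\fh G_\ff$ is perfect. By a \emph{top factor} we mean a chief factor of $W$ of the form $N/M$. Our analysis of these begins as in \cite{By04,Ts21}.

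\subsection{Abelian top factors}

\begin{lem}\label{abeliantop}
If a top factor $N/M$ is abelian, then it has order $8$ and $S\simeq\PSL_2(7)$.
\end{lem}

\begin{proof}
Write $N/M=\bF_p^a$, an irreducible $G$-module via $\ff$. The affine orbits of $O_{p'}(\Phi)$ have a common size dividing $p^a$, so this group acts trivially. By irreducibility, $O_p(\Phi)$ also acts trivially via $\ff$. Lemma~\ref{Frattini}(b) now gives $\Phi\leq M^*$, so $S$ has a subgroup of index $p^a$. The module $N/M$ is non-trivial, for otherwise $\fg$ would induce a homomorphism from $G$ onto it. Apply Lemma~\ref{168}.
\end{proof}

This exceptional action is the source of insolvable regular subgroups in holomorphs of solvable groups \cite{By24,DFT}. We now show that it cannot account for all top factors in our situation.

\begin{lem}\label{notall}
Some top factor is non-abelian.
\end{lem}

\begin{proof}
Suppose not. Then $S\simeq\PSL_2(7)$ and all top factors have order $8$. Let $M$ be the smallest normal subgroup of $N$ of $2$-power index, so that $1\neq M\neq N$. Choose a chief factor $U=M/M'$ of $W$. It is not a $2$-group. The group $H=M^*$ is transitive on $U$, and its image in $S$ is a proper subgroup of $2$-power index. Hence $[H:H\cap\Phi]=21$.

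Suppose first that $U=T^m$ is non-abelian. Apply Lemma~\ref{nilpotent}(b) to the action of $H$ on the product of an orbit of $m'$ factors, taking $H_0$ to be the subgroup of $H\cap\Phi$ which normalizes each of them. We find that $r^{m'}$ divides $21\cdot m'!$ for some prime $r$, so $m'=1$. Applying the same lemma to $U$ itself shows that $21$ is divisible by a product of $m$ primes, so $m\leq2$. Since $W$ is perfect, $m=1$ and $W$ induces inner automorphisms on $U$. Then $N/M'$ is the direct product of $U$ and its centralizer. So $U$ is isomorphic to a top factor, a contradiction.

Hence $U$ is an elementary abelian $r$-group, with $r\in\{3,7\}$. Write $N/M'=U\rtimes Y$ with $Y$ a $2$-group. The subgroup $C_U(Y)$ is $W$-invariant, and it is not $U$ because no top factor has odd order. So $C_U(Y)=0$. By the Frattini argument, the normalizer of $Y$ is a complement to $U$ in $W/M'$. This gives a crossed homomorphism $c:W/M'\to U$ which is the identity on $U$. Put
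\[c_\ff(\sigma)=c(\sigma_\ff)\qquad\mbox{and}\qquad c_\fh(\sigma)=c(\sigma_\fh).\]

Let $R=O_r(\Phi)$. It is normal in $G$ and lies in $H$, so $\ff(R)$ acts trivially on $N/M$. Hence $UR_\ff$ is a normal $r$-subgroup of $W/M'$, containing the image of $R_\fh$, and it centralizes $U$. It follows that $c_\ff$ and $c_\fh$ restrict to $G$-equivariant homomorphisms $R\to U$, for the respective actions on $U$, and that
\[c_\fh(x)-c_\ff(x)=\fg(x)M'\qquad\mbox{for }x\in R.\]
Let $X$ be the quotient of $R$ by the intersection of their kernels. A Sylow $r$-subgroup of $H$ is transitive on $U$ and contains $R$ with index $r$. Therefore $|U|\leq r|X|$.

Now $X$ is the Frattini subgroup of a quotient of $G$, so it is uniserial by Lemma~\ref{uniserial}. Thus one of $c_\ff,c_\fh$, say $c'$, is injective on $X$. The submodule $c'(R)$ then has index at most $r$ in $U$. Since $G$ is perfect, it acts trivially on $U/c'(R)$, and $c'$ vanishes modulo $c'(R)$. Lemma~\ref{Frattini}(a) gives $c'=0$. So $X=0$ and $|U|=r$. But then the perfect group $W$ centralizes $U$, contrary to $C_U(Y)=0$.
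\end{proof}

\subsection{Non-abelian top factors}

In view of Lemma~\ref{notall}, the next result proves Theorem~\ref{thmC}(a).

\begin{prop}\label{top}
If a top factor $N/M$ is non-abelian, then $M^*=\Phi$, and $\ff(G)$ or $\fh(G)$ acts trivially on $N/M$.
\end{prop}

\begin{proof}
Write $N/M=T^m$. The group $G$ permutes the factors transitively. If $m>1$, then the kernel $H_0$ of this action is nilpotent. By Lemma~\ref{nilpotent}(b), some $r^m$ with $r$ prime divides $[G:H_0]$, and hence divides $m!$. This is impossible, so $m=1$.

By Lemma~\ref{CFSG}(a), the maps $\ff$ and $\fh$ induce homomorphisms $\alpha,\beta:G\to\Inn(T)=T$, and $\fg(\sigma)M=\beta(\sigma)\alpha(\sigma)^{-1}$. If one of them is trivial, then the other is surjective with kernel $M^*$, and we are done.

Suppose that both are non-trivial. We have $T=\beta(G)\alpha(G)$, and every prime dividing $|T|$ divides the order of both factors. If both factors are proper, then they split over their Fitting subgroups by Lemma~\ref{CFSG}(d). Being quotients of $G$, they are then isomorphic to $S$. If one factor is $T$, then $T\simeq S$ and the other factor is also $T$. In either case $\alpha$ and $\beta$ factor through $S$, and $\sigma\mapsto\beta(\sigma)\alpha(\sigma)^{-1}$ maps $S$ onto $T$. So $|T|\leq|S|$, the maps $\alpha,\beta:S\to T$ are isomorphisms, and $\alpha^{-1}\beta$ is fixed-point-free. This contradicts Lemma~\ref{CFSG}(a).
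\end{proof}

\subsection{Cup products}

\begin{proof}[Proof of Theorem~\ref{thmC}(b)]
Suppose that $\ff$ and $\fh$ are both non-trivial. By part (a) and symmetry, we may assume that $\ff(G)$ acts trivially on $N/M$, where $M^*=\Phi$. Then $I=[N,G_\ff]$ is a non-trivial invariant subgroup contained in $M$. Since $\fg$ induces a homomorphism $G\to N/I$, the subgroup $I^*\leq\Phi$ is normal in $G$. Put $Q=G/I^*\simeq N/I$. Then
\[W/II^*_\ff\simeq Q\times Q,\]
and the images of $N$, $G_\ff$ and $G_\fh$ are $Q\times1$, $1\times Q$ and the diagonal.

Choose a chief factor $V=I/J$ of $W$. The nilpotent group $I^*$ is transitive on it, so $V$ is an elementary abelian $p$-group by Lemma~\ref{nilpotent}(a). As before, $O_{p'}(I^*)$ acts trivially on $V$. So the normal subgroup $II^*_\ff$ acts on $V$ as a $p$-group, and hence trivially. Thus $V$ is an irreducible $\bF_p[Q\times Q]$-module. It is therefore an outer tensor product $V_1\otimes_kV_2$, where $k$ is its endomorphism field and $V_1,V_2$ are absolutely irreducible $kQ$-modules. The module $V_2$ is non-trivial, for otherwise $\ff(G)$ would act trivially on $N/J$, contrary to the definition of $I$.

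As $G_\ff$-modules, $Z^1(N/I,V)$ and $H^2(N/I,V)$ are subquotients of sums of copies of $V$. So they are semisimple without non-zero fixed vectors. The class of the extension $N/J$ is fixed by $G_\ff$, whence $N/J=V\rtimes Q$. We may then write
\[\ff(\sigma)(v,x)=(\sigma v+c(\sigma)(x),\,x),\]
where $c:G\to Z^1(N/I,V)$ is a crossed homomorphism. By Lemma~\ref{Frattini}(b), it vanishes on $I^*$. So $JI^*_\ff$ is normal in $W$, and $W/JI^*_\ff$ is an extension of $Q\times Q$ by $V$. Let $\xi$ be its class.

The image of $G_\ff$ splits $\xi$ over $1\times Q$. The image of $G_\fh$ is the full preimage of the diagonal. This image is a quotient of $G$, so it does not split over $V$, and $\xi\neq0$. Since $V_2^Q=0$, the K\"unneth formula reads
\[H^2(Q\times Q,V)=\big(H^1(Q,V_1)\otimes_kH^1(Q,V_2)\big)\oplus\big(V_1^Q\otimes_kH^2(Q,V_2)\big).\]
Restriction to $1\times Q$ kills the first summand and is injective on the second. Hence $\xi$ lies in the first summand, and $H^1(Q,V_i)\neq0$ for $i=1,2$.

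It follows that $V_i$ is non-trivial and that $O_{p'}(\Phi/I^*)$ acts trivially on it. So does $O_p(\Phi/I^*)$, by irreducibility. Thus $V_i$ is an $S$-module, and Lemma~\ref{Frattini}(b) shows that $H^1(Q,V_i)$ is inflated from $S$. Therefore $\xi$ is inflated from a class in $H^1(S,V_1)\otimes_kH^1(S,V_2)$. Restricting to the diagonal, we see that $G_\fh$ maps onto a cup-product extension of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(c)]
Let $\Gamma$ be a cup-product extension of $S$ by $V=V_1\otimes_kV_2$. It is the preimage of the diagonal in an extension $X$ of $S\times S$ by $V$, whose class is a sum of external products of classes of degree one. This class vanishes on $S\times1$ and on $1\times S$. So the preimage $N$ of $S\times1$ is isomorphic to $V\rtimes S$, and it has a complement $Y$ lying over $1\times S$.

Write $\sigma\in\Gamma$ as $\fg(\sigma)y(\sigma)$ with $\fg(\sigma)\in N$ and $y(\sigma)\in Y$, and let $\ff(\sigma)$ be conjugation by $y(\sigma)$. Since $\Gamma\cap Y=1$ and $|\Gamma|=|N|$, this is a structure on $\Gamma$. Here $\ff$ is non-trivial on $V$, and $\fh$ is non-trivial on $N/V$.
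\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{corC}]
(a) If $G/\Phi(G)\simeq S$, then the claim follows from Theorem~\ref{thmC}(b),(c). Otherwise $G/\Phi(G)$ has an abelian minimal normal subgroup $V$, which has a complement $H$. Since $G$ is perfect, $H$ is non-abelian and acts non-trivially on $V$. As in \cite{CRV}, the group $V\rtimes H$ has a structure with $N=V\times H$, where $\fg(vx)=(v,x)$ and $\ff(vx)$ acts as $x$ on $V$ and trivially on $H$. Neither $\ff$ nor $\fh$ is trivial.

(b) Suppose that $G$ maps onto a cup-product extension with kernel $V_1\otimes_kV_2$ of characteristic $p$. This kernel is uniserial by Lemma~\ref{uniserial}. The extension is non-split, so $H^1(S,V_i)\neq0$ and both $V_i$ are quotients of the uniserial module $\Omega^1(k)$. Hence $V_1\simeq V_2$. But $p$ is odd, because a Sylow $2$-subgroup of $S$ is not cyclic. So the kernel is the direct sum of the symmetric and exterior squares of $V_1$, a contradiction.

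(c) Let $k=\bF_{2^n}$, and let $S$ act on $k[X,Y]$. For $t\in k$, let $x_t\in S$ fix $X$ and send $Y$ to $Y+tX$. Let $V_1$ be the module with basis $e_1=X^2$ and $e_2=Y^2$, and let $\alpha(\sigma)=\sigma(XY)-XY\in V_1$. Let $V_2$ and $\beta$ be obtained from $V_1$ and $\alpha$ by raising coordinates to the fourth power. Then
\[(\alpha\cup\beta)(x_s,x_t)=st^4e_{11},\qquad\mbox{where }e_{ij}=e_i\otimes e_j.\]
Suppose that this equals $v_s+x_sv_t+v_{s+t}$, with
\[v_s=a(s)e_{22}+b(s)e_{12}+c(s)e_{21}+d(s)e_{11}.\]
The coefficients of $e_{12}$ and $e_{21}$ show that $s^2a(t)$ and $s^8a(t)$ are symmetric in $s$ and $t$. This forces $a=0$. The coefficient of $e_{11}$ then shows that
\[st^4+s^8b(t)+s^2c(t)\]
is symmetric. Write $b$ and $c$ as polynomials of degree less than $2^n$. The monomial $st^4$ occurs in this expression while $s^4t$ does not, a contradiction.

Thus $\alpha\cup\beta$ defines a non-split extension $G$ of $S$ by $V=V_1\otimes_kV_2$. By Steinberg's tensor product theorem, $V$ is absolutely irreducible, and for $n\geq5$ its $n$ Galois conjugates are pairwise non-isomorphic. So $V$ is irreducible over $\bF_2$, and $\Phi(G)=V$. The proof of Theorem~\ref{thmC}(c) gives a structure of type $V\rtimes S\not\simeq G$.
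\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} R. W. Baddeley and C. E. Praeger, \emph{On classifying all full factorisations and multiple-factorisations of the finite almost simple groups}, J. Algebra 204 (1998), 129--187.

\bibitem{BE} A. Ballester-Bolinches and R. Esteban-Romero, \emph{Triply factorised groups and the structure of skew left braces}, Commun. Math. Stat. 10 (2022), 353--370.

\bibitem{BNY} V. G. Bardakov, M. V. Neshchadim and M. K. Yadav, \emph{On $\lambda$-homomorphic skew braces}, J. Pure Appl. Algebra 226 (2022), 106961.

\bibitem{By96} N. P. Byott, \emph{Uniqueness of Hopf Galois structure for separable field extensions}, Comm. Algebra 24 (1996), 3217--3228; corrigendum, 3705.

\bibitem{By04} N. P. Byott, \emph{Hopf-Galois structures on field extensions with simple Galois groups}, Bull. London Math. Soc. 36 (2004), 23--29.

\bibitem{By24} N. P. Byott, \emph{On insoluble transitive subgroups in the holomorph of a finite soluble group}, J. Algebra 638 (2024), 1--31.

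\bibitem{CC} S. Carnahan and L. N. Childs, \emph{Counting Hopf Galois structures on non-abelian Galois field extensions}, J. Algebra 218 (1999), 81--92.

\bibitem{CRV} T. Crespo, A. Rio and M. Vela, \emph{Induced Hopf Galois structures}, J. Algebra 457 (2016), 312--322.

\bibitem{DFT} M. Di Matteo, M. Ferrara and M. Trombetti, \emph{A counterexample to Byott's conjecture for finite skew braces}, arXiv:2607.22795.

\bibitem{Ga} W. Gasch\"utz, \emph{\"Uber modulare Darstellungen endlicher Gruppen, die von freien Gruppen induziert werden}, Math. Z. 60 (1954), 274--286.

\bibitem{Go} D. Gorenstein, \emph{Finite simple groups: an introduction to their classification}, Plenum, 1982.

\bibitem{Gr} J. A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc. 17 (1974), 197--213.

\bibitem{GP} C. Greither and B. Pareigis, \emph{Hopf Galois theory for separable field extensions}, J. Algebra 106 (1987), 239--258.

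\bibitem{GS} R. L. Griess and P. Schmid, \emph{The Frattini module}, Arch. Math. 30 (1978), 256--266.

\bibitem{Gu} R. M. Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra 81 (1983), 304--311.

\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Ko} A. Koch, \emph{Abelian maps, bi-skew braces, and opposite pairs of Hopf-Galois structures}, Proc. Amer. Math. Soc. Ser. B 8 (2021), 189--203.

\bibitem{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra 32 (1974), 418--443.

\bibitem{SV} A. Smoktunowicz and L. Vendramin, \emph{On skew braces (with an appendix by N. Byott and L. Vendramin)}, J. Comb. Algebra 2 (2018), 47--86.

\bibitem{Ts19} C. Tsang, \emph{Non-existence of Hopf-Galois structures and bijective crossed homomorphisms}, J. Pure Appl. Algebra 223 (2019), 2804--2821.

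\bibitem{Ts21} C. Tsang, \emph{Hopf-Galois structures on finite extensions with quasisimple Galois group}, Bull. London Math. Soc. 53 (2021), 148--160; arXiv:2001.05718.

\bibitem{TQ} C. Tsang and C. Qin, \emph{On the solvability of regular subgroups in the holomorph of a finite solvable group}, Internat. J. Algebra Comput. 30 (2020), 253--265.

\end{thebibliography}

\end{document}
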